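\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\def\BB{\mathcal{B}}\def\DD{\mathcal{D}}\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}\def\UU{\mathcal{U}}\def\ZZ{\mathcal{Z}}
\def\Fs{\mathscr{F}}\def\Gs{\mathscr{G}}\def\Fb{\mathbf{F}}
\def\R{\mathbb{R}}\def\eps{\varepsilon}\def\ph{\varphi}
\def\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ass}[thm]{}

\title{\bf Limits of Banach space decorated graphs\\
under a single moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kunszenti-Kov\'acs, Lov\'asz and Szegedy proved that a sequence of
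Banach space valued graphons with convergent homomorphism densities has
a limit object, provided it is bounded in $L^p$ for every finite $p$. We
show that a bound for one $p>1$ is enough, with no restriction on the
degrees of the test graphs. The densities in the limit are principal
values, and in general they have to be. The theorem fails for $p=1$, and
even in $L\log^aL$. For nonnegative kernels, uniform integrability
suffices and the densities are ordinary integrals. With no norm
condition at all, the limiting densities are represented by operators
for test graphs of girth at least five, and for no larger class.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper grew out of the question of how much integrability is needed
for a convergent sequence of weighted graphs to have a limit object. For
bounded weights, the limit exists by the theorem of Lov\'asz and Szegedy
\cite{LSz1}: if the homomorphism density $t(F,G_n)$ converges for every
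simple graph $F$, then the limiting values are the densities in a
symmetric function on $[0,1]^2$.

Kunszenti-Kov\'acs, Lov\'asz and Szegedy \cite{KLS} extended this to
unbounded weights, and more generally to decorations from the dual $\ZZ$
of a separable Banach space $\BB$, the test graphs being decorated from
$\BB$. Their main result \cite[Theorem 3.7]{KLS} provides a limit for
every sequence of $\ZZ$-valued graphons that has convergent densities
and is bounded in $L^p$ for {\it every} $p<\infty$. Subsequent work has
stayed within this range of integrability. Kunszenti-Kov\'acs \cite{DKK}
studied uniqueness of the limit, and Otsuka \cite{Ots} investigated when
it can be taken to be Bochner measurable with values in a given Banach
space. The probability graphons of Abraham, Delmas and Weibel \cite{ADW}
allow arbitrary weights, but test them with bounded functions.

Much less is known under a bound for a single $p>1$. Borgs, Chayes, Cohn
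and Zhao \cite{BCCZ} proved that balls in $L^p$ are compact in the cut
distance, and that $t(F,\cdot)$ is continuous on them if the maximum
degree $\Delta(F)$ is less than $p$. They also showed that no such
counting lemma holds if $\Delta(F)\ge p$ (see Theorem 2.20 and
Proposition 2.22 there). In the recent $L\log L$ theory of Mehrdad
\cite{Meh}, counting is listed as an open problem. It is suggested in
\cite{KLS} that the theories of \cite{KLS} and \cite{BCCZ} may have a
common generalization. Some norm condition is necessary: Sah, Sawhney,
Tidor and Zhao \cite{SSTZ} disproved conjectures of Bollob\'as and
Riordan \cite{BR} by constructing a sequence, bounded in $L^1$, whose
densities converge but are not represented by a kernel.

Our main result, Theorem \ref{THM:MAIN}, replaces ``every $p$'' by
``some $p>1$'' and keeps test graphs of all degrees. It contains the
limit theorem of \cite{KLS}, and also the existence of limits for test
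graphs with $\Delta(F)<p$. The limit may now be so large that the
integrals defining its densities converge only through cancellation. We
evaluate them by truncating the kernel on each edge and removing the
truncations one after the other. Example \ref{EXA:PV} shows that
absolutely convergent integrals cannot be had, however large the single
exponent $p$ is and whichever limit kernel one chooses.

We also describe what happens at $p=1$. For nonnegative kernels, and in
particular for multigraphs, uniform integrability is enough (Theorem
\ref{THM:POS}). For signed kernels it is not, even if the sequence tends
to $0$ in every space $L\log^aL$ (Example \ref{EXA:LOG}). If the norm
condition is dropped entirely, the limiting densities of graphs of girth
at least five are still represented by operators (Theorem
\ref{THM:GIRTH}), and no other graph can be added to this class. The
closest earlier results here are those of Bollob\'as and Riordan. Under
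boundedness assumptions on the counts, they deduce convergence of the
densities of subdivided graphs from convergence in the cut distance
\cite[Theorem 5.14]{BR}, and they treat triangle-free graphs when the
density of $C_4$ is asymptotically that of a random graph \cite[Theorem
3.20]{BR}. Girth five also appears in the work of Conlon, Fox, Sudakov
and Zhao on $C_4$-free graphs \cite{CFSZ}, and in the construction of
densities in Markov spaces \cite{KLS2}.

The observation behind the main theorem is that convergence of the
densities is itself an integrability condition. Delete an edge from a
test graph and integrate out all variables except its two ends. The even
moments of the resulting function are densities of {\it simple} graphs,
so it can be paired with any kernel in $L^p$. The difficulty is to keep
this information while other edges are truncated, since truncation
destroys cancellation. We do so by repeated use of the Cauchy--Schwarz
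inequality. Eliminating bounded factors in this way is a familiar device
from the work of Gowers \cite{Gow}, and replacing unbounded factors by
bounded ones in stages is reminiscent of the densification method of
Conlon, Fox and Zhao \cite{CFZ}, although we have no pseudorandom
majorant.

\section{Decorated graphs and kernels}

\subsection{Kernels and graphons}

A {\it kernel} is a symmetric integrable function $u:[0,1]^2\to\R$. Let
$\LL$ be the space of kernels that belong to $L^p$ for all $p<\infty$,
and let $\UU$ be the set of kernels with $|u|\le1$. The {\it truncation}
of $u$ at level $R$ is $[u]_R=u\cdot\one(|u|\le R)$. Clearly
\begin{equation}\label{EQ:TAIL}
\|u-[u]_R\|_s^s\le R^{s-p}\|u\|_p^p\qquad(1\le s<p<\infty).
\end{equation}
We write $T_u$ for the integral operator with kernel $u$, and $\|T_u\|$
for its norm on $L^2[0,1]$. The {\it cut norm}
\[
\|u\|_\square=\sup_{S,S'\subseteq[0,1]}\Bigl|\int_{S\times S'}u\Bigr|
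\]
is at most $\|u\|_1$ and at most $\|T_u\|$.

For a finite measurable partition $\PP$ of $[0,1]$, the stepfunction
$u_\PP$ is obtained by averaging $u$ over products of classes. This
operation does not increase the cut norm or any $L^p$ norm. We use the
Weak Regularity Lemma of Frieze and Kannan (\cite{FK}; see
\cite[Section 9.2]{Hombook}) in the following form: {\it for every
$\eps>0$ there is an integer $\kappa(\eps)$ such that every $u\in\UU$
satisfies $\|u-u_\PP\|_\square\le\eps$ for some partition $\PP$ with at
most $\kappa(\eps)$ classes.}

Throughout, $\BB$ is a separable real Banach space and $\ZZ$ is its
dual. A subset of $\BB$ is {\it generating} if its linear span is dense.
Let $W:[0,1]^2\to\ZZ$ be symmetric, and suppose that $\langle
b,W\rangle$ is measurable for every $b\in\BB$. By separability, the
function $\|W(\cdot,\cdot)\|_\ZZ$ is measurable; we denote its $L^p$
norm by $\|W\|_p$. We call $W$ a {\it $\ZZ$-kernel} if $\|W\|_1<\infty$,
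and, following \cite{KLS}, a {\it $\ZZ$-graphon} if $\|W\|_p<\infty$ for
all $p<\infty$. A finite $\ZZ$-decorated graph is identified with its
stepfunction, which is a $\ZZ$-graphon.

\subsection{Homomorphism densities}

Test graphs are finite and simple. A {\it decoration} of a graph $F$
assigns an element of some set to each edge. For a decoration $w=(w_e)$
by kernels, put
\begin{equation}\label{EQ:T}
t(F,w)=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}w_{ij}(x_i,x_j)\,dx .
\end{equation}
A single kernel in place of $w$ stands for the constant decoration, and
we write $t(F)$ when the decoration is understood. By Finner's
generalization of H\"older's inequality \cite{Fin} (see also
\cite{BCCZ}),
\begin{equation}\label{EQ:FINNER}
\int\prod_{ij\in E(F)}|w_{ij}(x_i,x_j)|\,dx
\le\prod_{e\in E(F)}\|w_e\|_{\Delta(F)} .
\end{equation}
In particular, \eqref{EQ:T} converges absolutely for $\LL$-decorations.
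If we fix all variables except the ends of an edge $e$, then the factors
other than $w_e$ split into a function of one end and a function of the
other. This gives the usual counting inequality
\begin{equation}\label{EQ:COUNT}
|t(F,w)|\le4\|w_e\|_\square\prod_{a\ne e}\|w_a\|_\infty .
\end{equation}

We extend \eqref{EQ:T} beyond absolute convergence as follows.

\begin{definition}\label{DEF:PV}
Let $w$ be a decoration of $F$ by kernels. For an ordering
$e_1,\dots,e_l$ of the edges, consider
\[
\lim_{R_1\to\infty}\cdots\lim_{R_l\to\infty}
t\bigl(F,([w_{e_i}]_{R_i})_{i=1}^l\bigr).
\]
If all these limits exist and are finite, and the result is the same for
every ordering, then we say that $t(F,w)$ {\it exists}, and we define it
to be this {\it principal value}.
\end{definition}

If \eqref{EQ:T} converges absolutely, the principal value exists and
agrees with it, by dominated convergence. For nonnegative kernels the
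two notions are the same, by monotone convergence. For a $\BB$-decorated
graph $\Fb=(F,f)$ and a $\ZZ$-kernel $W$, we set $t(\Fb,W)=t(F,w)$,
where $w_e=\langle f(e),W\rangle$.

\subsection{Lifts}

A {\it lift} of a decorated graph $(F,w)$ is a simple graph $H$ with a
homomorphism $\pi:H\to F$, each edge of $H$ carrying the decoration of
its image. A lift of a lift is again a lift. For an $\LL$-decoration
$w$, let
\[
M_r(F,w)=\max\{|t(H)|:\ H\text{ is a lift of $(F,w)$ with at most $r$
nodes}\}.
\]
Edgeless graphs show that $M_r(F,w)\ge1$.

Our lifts will arise by gluing. Let $X$ be an independent set in an
$\LL$-decorated graph $H$, and let $t_X(H)$ be the function of
$(x_i)_{i\in X}$ obtained by integrating in \eqref{EQ:T} over the other
variables only. Let $H_X^q$ consist of $q$ copies of $H$ glued along
$X$. Since $X$ is independent, this is a simple graph. It is a lift of
$H$, and by Fubini's theorem
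\begin{equation}\label{EQ:GLUE}
\int t_X(H)^q=t(H_X^q).
\end{equation}

A {\it modification} of $w$ is a decoration obtained by replacing the
kernels on some (possibly none) of the edges by arbitrary members of
$\UU$. The next lemma says that bounds on the densities of lifts survive
modification, even if they are due to cancellation.

\begin{lemma}\label{LEM:MODIF}
Let $(F,w)$ be an $\LL$-decorated graph with $l$ edges, and let $w'$ be
a modification of $w$. Then $M_r(F,w')\le M_{2^lr}(F,w)$ for every $r$.
\end{lemma}

\begin{proof}
Let $H$ be a lift of $(F,w')$, and let $e$ be an edge of $F$ whose
kernel was replaced. Let $X$ be the set of nodes of $H$ that are mapped
to an end of $e$. An edge of $H$ has both ends in $X$ if and only if it
is mapped onto $e$. Delete these edges, and call the remaining graph
$J$. The product of the deleted factors depends only on the variables in
$X$ and has absolute value at most $1$. As $X$ is independent in $J$,
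\eqref{EQ:GLUE} gives
\[
|t(H)|\le\|t_X(J)\|_2=t(J_X^2)^{1/2}.
\]
The lift $J_X^2$ has at most twice as many nodes as $H$. It has no edge
over $e$, and no edge over any edge of $F$ over which $H$ had none.

Apply this step to each of the $j\le l$ replaced edges in turn. We
arrive at a lift $H^*$ that uses only original kernels, has at most
$2^j|V(H)|$ nodes, and satisfies
$|t(H)|\le|t(H^*)|^{1/2^j}\le\max(1,|t(H^*)|)$.
\end{proof}

Write $w[e:u]$ for the decoration obtained from $w$ by putting $u$ on
the edge $e$.

\begin{definition}
An $\LL$-decorated graph $(F,w)$ is {\it $(s,c)$-stable} if
\[
|t(F,w'[e:u])|\le c\|u\|_s
\]
for every modification $w'$ of $w$, every edge $e$ and every $u\in\LL$.
\end{definition}

Every modification of an $(s,c)$-stable decoration is $(s,c)$-stable.

\begin{lemma}\label{LEM:STABLE}
Let $(F,w)$ be an $\LL$-decorated graph with $k$ nodes and $l$ edges,
and let $s>1$.

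\smallskip
{\rm(a)} If $q\ge s/(s-1)$ is an even integer, then $(F,w)$ is
$(s,c)$-stable with $c=M_{2^lqk}(F,w)$.

\smallskip
{\rm(b)} If $s\ge\Delta(F)$, then $(F,w)$ is $(s,c)$-stable with
$c=\prod_e\max(1,\|w_e\|_s)$.
\end{lemma}

\begin{proof}
Let $X$ be the set of ends of $e$, and let $J$ be the graph $F-e$
decorated by $w'$. By H\"older's inequality and \eqref{EQ:GLUE},
\[
|t(F,w'[e:u])|=\Bigl|\int u\,t_X(J)\Bigr|
\le\|u\|_s\,t(J_X^q)^{1/q}\le\|u\|_s\,M_{qk}(F,w').
\]
Now (a) follows from Lemma \ref{LEM:MODIF}. Part (b) follows from
\eqref{EQ:FINNER}.
\end{proof}

\subsection{Counting Lemma}

In the following lemma nothing is assumed about densities in the kernel
$d$. This is essential, because $d$ will involve a truncation, and
densities in truncations need not stay bounded (Example \ref{EXA:PV}).

\begin{lemma}[\bf Counting Lemma]\label{LEM:COUNT}
For every graph $F$ and all $1<s<p<\infty$, $c\ge1$ and $\eps>0$ there
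is a $\delta>0$ with the following property. Let $(F,w)$ be
$(s,c)$-stable, with $\|w_a\|_p\le c$ for all edges $a$. If $d\in\LL$
satisfies $\|d\|_p\le c$ and $\|d\|_\square\le\delta$, then
$|t(F,w[e:d])|\le\eps$ for every edge $e$.
\end{lemma}

\begin{proof}
The functional $\Lambda(u)=t(F,w[e:u])$ is linear on $\LL$, and
$|\Lambda(u)|\le c\|u\|_s$. Put $\theta(R)=(R^{s-p}c^p)^{1/s}$, so that
$\theta(R)\to0$ as $R\to\infty$. None of the constants chosen below
depends on $w$, $d$ or $e$.

First we show that for every $\eta>0$ there is an $A>0$ such that
\begin{equation}\label{EQ:BDD}
|\Lambda(u)|\le\eta+A\|u\|_\square\qquad\text{for all }u\in\UU .
\end{equation}
Let $a_1,\dots,a_m$ be the edges other than $e$. Choose $R_1,\dots,R_m$,
in this order, so that
\[
cR_1\cdots R_{i-1}\,\theta(R_i)\le\eta/m\qquad(i=1,\dots,m).
\]
Starting from $w[e:u]$, truncate the kernel on $a_i$ at level $R_i$, for
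$i=1,\dots,m$. The change of the density in step $i$ is itself a
density: $a_i$ carries $w_{a_i}-[w_{a_i}]_{R_i}$, the edge $e$ carries
$u\in\UU$, each $a_j$ with $j<i$ carries $R_j$ times a member of $\UU$,
and the other edges carry their original kernels. By stability and
\eqref{EQ:TAIL}, the change is at most $\eta/m$ in absolute value. By
\eqref{EQ:COUNT}, the final density is at most
$4R_1\cdots R_m\|u\|_\square$ in absolute value. This proves
\eqref{EQ:BDD}.

Now choose $R$ with $2c\theta(R)\le\eps/4$, let $A$ correspond to
$\eta=\eps/(8R)$, and put $\kappa=\kappa(\eps/(4AR))$. Let $b=[d]_R$.
The Weak Regularity Lemma gives a partition $\PP$ with at most $\kappa$
classes such that $\|b-b_\PP\|_\square\le\eps/(4A)$. We decompose
\[
d=(b-b_\PP)+\bigl((d-b)-(d-b)_\PP\bigr)+d_\PP .
\]
The first term is bounded by $2R$, so by \eqref{EQ:BDD} it contributes
at most $2R\eta+\eps/4=\eps/2$ to $|\Lambda(d)|$. The second has $L^s$
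norm at most $2\theta(R)$, and contributes at most $\eps/4$. For the
third, we have $\|d_\PP\|_1\le\kappa^2\delta$ and $\|d_\PP\|_p\le c$.
Hence
\[
|\Lambda(d_\PP)|\le c\|d_\PP\|_s\le c\,(\kappa^2\delta)^\alpha
c^{1-\alpha},
\]
where $\alpha\in(0,1)$ is given by $1/s=\alpha+(1-\alpha)/p$. This is at
most $\eps/4$ if $\delta$ is small enough.
\end{proof}

We can now pass to the limit, one edge at a time.

\begin{prop}\label{PROP:LIMIT}
Let $1<p<\infty$, and let $w_1,w_2,\dots$ be $\LL$-decorations of $F$.
Suppose that for every edge $e$, the sequence $(w_{n,e})_n$ is bounded
in $L^p$ and converges in the cut norm to a kernel $w_e\in L^p$. Suppose
also that either $\sup_nM_r(F,w_n)<\infty$ for every $r$, or
$\Delta(F)<p$. Then $t(F,w)$ exists, and $t(F,w_n)\to t(F,w)$.
\end{prop}

\begin{proof}
By Lemma \ref{LEM:STABLE}, there are $s\in(1,p)$ and $c\ge1$ such that
every $(F,w_n)$ is $(s,c)$-stable. Increasing $c$, we may assume that
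$\|w_{n,e}\|_p+\|w_e\|_p\le c$ for all $n$ and $e$.

For $S\subseteq E(F)$ and a family $v=(v_a)_{a\notin S}$ of bounded
kernels, let $\tau_n^S(v)$ be the density of $F$ decorated by $w_n$ on
$S$ and by $v$ elsewhere. We prove by induction on $|S|$ that
$\tau^S(v)=\lim_n\tau_n^S(v)$ exists, and that for every $e\in S$,
\begin{equation}\label{EQ:REC}
\tau^S(v)=\lim_{R\to\infty}\tau^{S\setminus\{e\}}(v,[w_e]_R).
\end{equation}
For $S=\emptyset$ the sequence is constant. So let $e\in S$. By scaling,
we may assume that every $v_a$ lies in $\UU$. Then
\[
\tau_n^S(v)-\tau_n^{S\setminus\{e\}}(v,[w_e]_R)=t(F,w_n'[e:d]),
\qquad d=w_{n,e}-[w_e]_R,
\]
where $w_n'$ is a modification of $w_n$. We have $\|d\|_p\le c$ and
\[
\|d\|_\square\le\|w_{n,e}-w_e\|_\square+\|w_e-[w_e]_R\|_1 .
\]
Lemma \ref{LEM:COUNT} therefore gives
\[
\lim_{R\to\infty}\limsup_{n\to\infty}
\bigl|\tau_n^S(v)-\tau_n^{S\setminus\{e\}}(v,[w_e]_R)\bigr|=0 .
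\]
For fixed $R$, the second term converges by the induction hypothesis.
Hence $(\tau_n^S(v))_n$ is a Cauchy sequence, and \eqref{EQ:REC} holds.

For $S=E(F)$ we obtain that $t(F,w_n)$ converges. Applying
\eqref{EQ:REC} to the edges in any order expresses its limit as the
corresponding iterated limit in Definition \ref{DEF:PV}.
\end{proof}

\section{Convergence of Banach space valued kernels}

\subsection{Compactness}

The two lemmas of this section supply a candidate for the limit. They
are variants of the compactness arguments in \cite{LSz1,BCCZ,KLS}, and
we prove them in the form we need.

For an invertible measure preserving map $\ph$ of $[0,1]$ (modulo null
sets), put $u^\ph(x,y)=u(\ph(x),\ph(y))$. Applying the same map to all
kernels involved changes no norm and no density.

Call a sequence of kernels {\it tight} if for every $\eps>0$ there is an
$R$ such that each member is within $\eps$, in the cut norm, of a kernel
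bounded by $R$. Uniformly integrable sequences are tight, by truncation.
So is every sequence in $\LL$ with bounded $C_4$-density. Indeed,
$t(C_4,u)=\sum_i\lambda_i^4$, where the $\lambda_i$ are the eigenvalues
of $T_u$. Keeping only the terms with $|\lambda_i|>\eps$ in the spectral
decomposition, we get a kernel $u'$ with $\|u-u'\|_\square\le\eps$ and
$\|u'\|_2^2\le t(C_4,u)/\eps^2$, which we can truncate using
\eqref{EQ:TAIL}.

\begin{lemma}\label{LEM:COMPACT}
For $m=1,2,\dots$, let $(u_{n,m})_n$ be a tight sequence of kernels.
Then there are invertible measure preserving maps $\ph_n$ and a
subsequence of the indices $n$ along which $(u_{n,m}^{\ph_n})_n$ is
Cauchy in the cut norm for every $m$.
\end{lemma}

\begin{proof}
List all pairs of positive integers as $(m_i,j_i)$, $i\ge1$. By
tightness and the Weak Regularity Lemma, there are numbers
$R_i,\kappa_i$ and stepfunctions $v_{n,i}$, bounded by $R_i$ and having
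at most $\kappa_i$ steps, with $\|u_{n,m_i}-v_{n,i}\|_\square\le1/j_i$.
Order the classes of the common refinement of the step partitions of
$v_{n,1},\dots,v_{n,n}$ lexicographically. Choose $\ph_n$ so that their
preimages are consecutive intervals in this order.

For $n\ge i$, the function $v_{n,i}^{\ph_n}$ is bounded by $R_i$ and is
a stepfunction on a partition into at most $\kappa_1\cdots\kappa_i$
intervals. Such functions form a compact subset of $L^1$. It follows
that for every $m$ the set $\{u_{n,m}^{\ph_n}:n\ge1\}$ is totally
bounded in the cut norm. A diagonal selection completes the proof.
\end{proof}

A uniformly integrable sequence that is Cauchy in the cut norm converges
in the cut norm to a kernel. Indeed, a subsequence has a weak limit $u$
in $L^1$ by the Dunford--Pettis theorem, and then
$\|u_n-u\|_\square\le\limsup_j\|u_n-u_j\|_\square$.

\begin{lemma}\label{LEM:ZZ}
Let $\Fs\subseteq\BB$ be countable and generating, and let $W_n$ be
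$\ZZ$-kernels with $\sup_n\|W_n\|_1<\infty$. Suppose that for every
$f\in\Fs$ the sequence $\langle f,W_n\rangle$ is uniformly integrable
and Cauchy in the cut norm. Then there is a $\ZZ$-kernel $W$ such that
$\|\langle b,W_n-W\rangle\|_\square\to0$ for every $b\in\BB$, and
\begin{equation}\label{EQ:NORMS}
\|W\|_q\le\limsup_{n\to\infty}\|W_n\|_q\qquad(1\le q<\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gs$ be the rational span of $\Fs$. For $f\in\Gs$, let $w_f$ be the
cut norm limit of $\langle f,W_n\rangle$. Along a subsequence, the
measures $\|W_n(x,y)\|_\ZZ\,dx\,dy$ converge weakly to a finite
symmetric measure $\nu$ on $[0,1]^2$. Let $N$ be the density of its
absolutely continuous part. For continuous $\psi\ge0$ and $1/q+1/q'=1$,
\[
\int\psi N\le\int\psi\,d\nu\le\|\psi\|_{q'}\limsup_n\|W_n\|_q,
\]
and hence $\|N\|_q\le\limsup_n\|W_n\|_q$.

Every continuous function $\psi$ is a uniform limit of linear
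combinations of indicators of rectangles, so
\[
\Bigl|\int\psi w_f\Bigr|=\lim_n\Bigl|\int\psi\langle f,W_n\rangle\Bigr|
\le\|f\|_\BB\int|\psi|\,d\nu .
\]
Thus $|w_f|\,dx\,dy\le\|f\|_\BB\,\nu$ as measures, and so
$|w_f|\le\|f\|_\BB N$ almost everywhere. Since $\Gs$ is countable, for
$(x,y)$ outside a symmetric null set the map $f\mapsto w_f(x,y)$ is
rationally linear and bounded by $N(x,y)\|f\|_\BB$. It extends uniquely
to an element $W(x,y)\in\ZZ$ of norm at most $N(x,y)$. Put $W=0$ on the
null set.

Each $\langle b,W\rangle$ is an almost everywhere limit of functions
$w_f$, so $W$ is a $\ZZ$-kernel satisfying \eqref{EQ:NORMS}. Convergence
extends from $\Gs$ to $\BB$, because
$\|\langle b-f,W_n-W\rangle\|_\square\le\|b-f\|_\BB(\|W_n\|_1+\|W\|_1)$.
\end{proof}

\subsection{Limit kernel}

We are ready for the main theorem.

\begin{thm}\label{THM:MAIN}
Let $\Fs\subseteq\BB$, and suppose that the $\ZZ$-graphons
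$W_1,W_2,\dots$ have the following properties:

\smallskip
{\rm(i)} $\sup_n\|W_n\|_p<\infty$ for some $1<p<\infty$;

\smallskip
{\rm(ii)} $t(\Fb,W_n)$ converges for every $\Fs$-decorated graph $\Fb$.

\smallskip\noindent
Then there is a $\ZZ$-kernel $W$, satisfying \eqref{EQ:NORMS}, such that
\begin{equation}\label{EQ:MAIN}
t(\Fb,W)\text{ exists and }t(\Fb,W_n)\to t(\Fb,W)
\end{equation}
for every $\Fs$-decorated graph $\Fb$.

More generally, \eqref{EQ:MAIN} holds for every $\BB$-decorated graph
$\Fb=(F,f)$ for which $t(\Fb,W_n)$ converges, provided that either
{\rm(a)} the sequence $t(\mathbf H,W_n)$ is bounded for every lift
$\mathbf H$ of $\Fb$, or {\rm(b)} $\Delta(F)<p$.
\end{thm}

\begin{proof}
By (i), the sequence $\langle b,W_n\rangle$ is bounded in $L^p$ for
every $b\in\BB$, so it is uniformly integrable and tight. Apply Lemma
\ref{LEM:COMPACT} to these sequences, with $b$ running through a
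countable dense subset of $\BB$. Along the resulting subsequence, Lemma
\ref{LEM:ZZ} gives a $\ZZ$-kernel $W$ satisfying \eqref{EQ:NORMS} such
that $\langle b,W_n^{\ph_n}\rangle\to\langle b,W\rangle$ in the cut norm
for every $b\in\BB$. In particular, $\langle b,W\rangle\in L^p$.

Let $\Fb=(F,f)$ satisfy (a) or (b). Up to isomorphism, $\Fb$ has only
finitely many lifts with at most $r$ nodes. Hence Proposition
\ref{PROP:LIMIT} applies to $w_{n,e}=\langle f(e),W_n^{\ph_n}\rangle$,
and proves \eqref{EQ:MAIN} along the subsequence. If $t(\Fb,W_n)$
converges, then \eqref{EQ:MAIN} holds along the whole sequence.

Finally, a lift of an $\Fs$-decorated graph is $\Fs$-decorated. So by
(ii), every $\Fs$-decorated graph satisfies (a).
\end{proof}

For \eqref{EQ:MAIN} to hold for all decorations from $\BB$, it is of
course necessary that their densities be bounded. If $\Fs$ is
generating, this is also sufficient.

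\begin{cor}\label{COR:ALL}
In Theorem \ref{THM:MAIN}, suppose that $\Fs$ is generating and that
$t(\Fb,W_n)$ is bounded for every $\BB$-decorated graph $\Fb$. Then
\eqref{EQ:MAIN} holds for every $\BB$-decorated graph.
\end{cor}

\begin{proof}
For fixed $F$, the maps $f\mapsto t((F,f),W_n)$ are continuous
multilinear forms on $\BB^{E(F)}$. They are pointwise bounded, so their
norms are bounded by the uniform boundedness principle. They converge
when all arguments lie in the dense span of $\Fs$, and hence everywhere.
Now case (a) of the theorem applies.
\end{proof}

If $\|W_n\|_p$ is bounded for every $p$, then all densities are bounded
by \eqref{EQ:FINNER}, and $W$ is a $\ZZ$-graphon by \eqref{EQ:NORMS}, so
its densities are ordinary integrals. Thus we recover \cite[Theorem
3.7]{KLS}. Taking $\Fs=\emptyset$ and using case (b), we get the
decorated version of the limit theorem implied by the results of
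\cite{BCCZ}.

\subsection{Nonnegative kernels}

When there is no cancellation, all edges can be truncated at once, and
uniform integrability is enough.

\begin{lemma}\label{LEM:POS}
Let $w$ and $w'$ be $\LL$-decorations of a graph $F$ with $k$ nodes,
with $0\le w'_e\le w_e$ for all $e$. Then
\[
0\le t(F,w)-t(F,w')\le M_{2k}(F,w)^{1/2}\sum_e\|w_e-w'_e\|_1^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $h_e=t_X(F-e)$, where $X$ is the set of ends of $e$ and the
decoration is $w$. The difference is nonnegative and at most
$\sum_e\int(w_e-w'_e)h_e$. By the Cauchy--Schwarz inequality,
\[
\int(w_e-w'_e)h_e\le\|w_e-w'_e\|_1^{1/2}\Bigl(\int w_eh_e^2\Bigr)^{1/2}.
\]
The last integral is the density of the lift that consists of two copies
of $F$ sharing the edge $e$.
\end{proof}

\begin{thm}\label{THM:POS}
Let $\Fs\subseteq\BB$ be countable and generating, and let $W_n$ be
$\ZZ$-graphons satisfying {\rm(ii)}, with $\sup_n\|W_n\|_1<\infty$.
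Suppose that for every $f\in\Fs$ the kernels $\langle f,W_n\rangle$ are
nonnegative and uniformly integrable. Then there is a $\ZZ$-kernel $W$,
satisfying \eqref{EQ:NORMS}, such that for every $\Fs$-decorated graph
$\Fb$ the integral $t(\Fb,W)$ converges absolutely and
$t(\Fb,W_n)\to t(\Fb,W)$.
\end{thm}

\begin{proof}
Apply Lemma \ref{LEM:COMPACT} to the sequences
$u_{n,f}=\langle f,W_n\rangle$ and $[u_{n,f}]_R$, for $f\in\Fs$ and
$R=1,2,\dots$. After rearranging and passing to a subsequence, we may
assume that they converge in the cut norm to $\langle f,W\rangle$ and to
some kernels $u_f^R$, where $W$ is given by Lemma \ref{LEM:ZZ}. Cut norm
limits preserve inequalities and integrals. Hence
$0\le u_f^R\le u_f^{R+1}\le\langle f,W\rangle$, and
\[
\|\langle f,W\rangle-u_f^R\|_1\le\sup_n\|u_{n,f}-[u_{n,f}]_R\|_1\to0
\qquad(R\to\infty).
\]
Let $\Fb=(F,f)$ be $\Fs$-decorated, and let $t_{n,R}$ be the density of
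$F$ decorated by the kernels $[u_{n,f(e)}]_R$. By (ii) and Lemma
\ref{LEM:POS}, $t_{n,R}\to t(\Fb,W_n)$ as $R\to\infty$, uniformly in
$n$. So we may interchange the limits, and by \eqref{EQ:COUNT} and
monotone convergence,
\[
\lim_nt(\Fb,W_n)=\lim_R\lim_nt_{n,R}
=\lim_Rt\bigl(F,(u^R_{f(e)})_e\bigr)=t(\Fb,W).\qedhere
\]
\end{proof}

\subsection{Test graphs of girth at least five}

In this section we drop condition (i) altogether. Forests are counted
among the graphs of girth at least five.

For even $m$, put $\|u\|_{(m)}=t(K_{m,m},u)^{1/m^2}$. This makes sense
for nonsymmetric $u$ too, if the first variable is always taken from the
same side of $K_{m,m}$. For functions $u_{ij}$ on $[0,1]^2$ with finite
moments, we have the well-known inequality (see Hatami \cite{Hat})
\begin{equation}\label{EQ:GRID}
\Bigl|\int\prod_{i,j=1}^mu_{ij}(x_i,y_j)\,dx\,dy\Bigr|
\le\prod_{i,j=1}^m\|u_{ij}\|_{(m)}.
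\end{equation}
It follows by applying H\"older's inequality once in $x$ and once in
$y$, and it implies the triangle inequality for $\|\cdot\|_{(m)}$.
Taking some of the $u_{ij}$ to be $1$, we see that it applies to
subgraphs of $K_{m,m}$ as well. In particular, $\|u\|_{(m)}$ increases
with $m$.

Let $\DD_j$ be the partition of $[0,1]$ into $2^j$ equal intervals. Then
\begin{equation}\label{EQ:GRIDSTEP}
\|u_{\DD_j}\|_{(m)}\le\|u\|_{(m)}\qquad(u\in\LL).
\end{equation}
Indeed, $u_{\DD_j}(x,y)$ is the expectation of $u(\sigma x,\sigma'y)$,
where $\sigma$ and $\sigma'$ rotate the intervals of $\DD_j$ by
independent uniform amounts. Put independent copies of this random
function on the edges of $K_{m,m}$, apply \eqref{EQ:GRID}, and take
expectations.

\begin{lemma}\label{LEM:GIRTH}
Let $F$ have $k$ nodes and girth at least five, and let $m=2k4^k$. If
$u$ and $w$ are $\LL$-decorations of $F$ with
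$\|u_e\|_{(m)},\|w_e\|_{(m)}\le1$ for all $e$, then
\[
|t(F,u)-t(F,w)|\le8\sum_e\|u_e-w_e\|_\square^{1/5}.
\]
\end{lemma}

\begin{proof}
Call $v\in\LL$ {\it small} if $\|v\|_{(m)}\le1$. We first show that
\begin{equation}\label{EQ:TFREE}
|t(G)|\le1
\end{equation}
for every triangle-free graph $G$ on nodes $1,\dots,r$, where $r\le2k$,
decorated by small kernels. Starting with $H_0=G$, we construct lifts
$H_i$ of $G-\{1,\dots,i\}$ with at most $2^ir$ nodes such that
$|t(H_{i-1})|\le t(H_i)^{1/2}$. Since $H_r$ is empty, this will prove
\eqref{EQ:TFREE}.

Let $Y$ be the set of nodes of $H_{i-1}$ over $i$, and let $X$ be the
set of their neighbors. Both sets are independent, the second because
$G$ has no triangle. Let $J$ be the bipartite graph induced on
$X\cup Y$, and put $H_i=(H_{i-1}-Y)_X^2$. Then
\[
|t(H_{i-1})|=\Bigl|\int t_X(J)\,t_X(H_{i-1}-Y)\Bigr|
\le t(J_X^2)^{1/2}\,t(H_i)^{1/2}.
\]
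The graph $J_X^2$ is bipartite with at most $m$ nodes, so $t(J_X^2)\le1$
by \eqref{EQ:GRID}, as required.

Next, change the decoration of $F$ from $u$ to $w$ one edge at a time.
The change of the density at the edge $e=12$, say, is a density $t(F,v)$
in which $v_e=d:=u_e-w_e$ and all other kernels are small. Let $X_1$ and
$X_2$ be the sets of the remaining neighbors of $1$ and $2$. By the
girth condition, they are disjoint and $X=X_1\cup X_2$ is independent.
Write $t(F,v)=\int gh$, where $g=t_X(F[X\cup\{1,2\}])$ and
$h=t_X(F-\{1,2\})$. By \eqref{EQ:GLUE} and \eqref{EQ:TFREE},
$\|h\|_2\le1$. Furthermore,
\[
\|g\|_2^2=\int d(x,y)d(x',y')\,\beta_1(x,x')\beta_2(y,y')
=\tr(T_{\beta_1}T_dT_{\beta_2}T_d),
\]
where $\beta_i(x,x')=\prod_{j\in X_i}\int v_{ij}(x,z)v_{ij}(x',z)\,dz$.
The number $\|\beta_i\|_2^2$ is the density of $K_{2,2|X_i|}$ decorated
by small kernels, so $T_{\beta_i}$ has Hilbert--Schmidt norm at most
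$1$. Thus $\|g\|_2\le\|T_d\|$, and $|t(F,v)|\le\|T_d\|$.

It remains to show that $\|T_d\|\le8\|d\|_\square^{1/5}$, and we may
assume $d\ne0$. Since $\|d\|_{(4)}\le2$, H\"older's inequality gives,
for $a\in L^2[0,1]$,
\[
\|T_da\|_4^4=\int\prod_{i=1}^4a(x_i)
\Bigl(\int\prod_{i=1}^4d(x_i,y)\,dy\Bigr)dx
\le\|a\|_{4/3}^4\|d\|_{(4)}^4\le\bigl(2\|a\|_{4/3}\bigr)^4 .
\]
Let $\|a\|_2=\|b\|_2=1$. Truncation at level $R$ changes $a$ and $b$ by
at most $R^{-1/2}$ in $L^{4/3}$, and therefore changes
$\int b\,T_da$ by at most $4R^{-1/2}$. Hence
\[
\Bigl|\int b\,T_da\Bigr|\le4R^2\|d\|_\square+4R^{-1/2}.
\]
Take $R=\|d\|_\square^{-2/5}$.
\end{proof}

For a bounded self-adjoint operator $T$ on $L^2[0,1]$, let $T^{(j)}$ be
the stepfunction with value $4^j\int\one_I\,T\one_{I'}$ on $I\times I'$,
for $I,I'\in\DD_j$. We define densities in operators through these
stepfunctions, as is done for measures in \cite{KLS2}.

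\begin{thm}\label{THM:GIRTH}
Let $\Fs\subseteq\BB$ be countable, and let $W_n$ be $\ZZ$-graphons
satisfying {\rm(ii)}. Then there are bounded self-adjoint operators
$T_f$ $(f\in\Fs)$ on $L^2[0,1]$ such that
\[
\lim_{n\to\infty}t(\Fb,W_n)
=\lim_{j\to\infty}t\bigl(F,(T_{f(e)}^{(j)})_e\bigr)
\]
for every $\Fs$-decorated graph $\Fb=(F,f)$ of girth at least five.
\end{thm}

\begin{proof}
Put $u_{n,f}=\langle f,W_n\rangle$. By (ii), $\|u_{n,f}\|_{(m)}$ is
bounded in $n$ for all $f$ and $m$. The case $m=2$ shows that the
sequences $(u_{n,f})_n$ are tight and bounded in operator norm. By Lemma
\ref{LEM:COMPACT} we may assume that they are Cauchy in the cut norm.
Then the operators $T_{u_{n,f}}$ converge weakly to some $T_f$, and for
fixed $j$ we have $(u_{n,f})_{\DD_j}\to T_f^{(j)}$ uniformly.

The maps $u\mapsto u_{\DD_j}$ are contractions in the cut norm and
converge pointwise to the identity, so they converge uniformly on every
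Cauchy sequence. By \eqref{EQ:GRIDSTEP} and Lemma \ref{LEM:GIRTH}
(applied after scaling), the density of $F$ decorated by the kernels
$(u_{n,f(e)})_{\DD_j}$ tends to $t(\Fb,W_n)$ as $j\to\infty$, uniformly
in $n$. Interchanging the two limits proves the theorem.
\end{proof}

The following consequence of Lemma \ref{LEM:GIRTH} applies to sparse
graphs normalized by their edge density.

\begin{cor}\label{COR:SPARSE}
Let the nonnegative kernels $w_n\in\LL$ converge in the cut norm to a
kernel $w$, and let $t(K_{m,m},w_n)$ be bounded for every $m$. Then
$t(F,w_n)\to t(F,w)<\infty$ for every $F$ of girth at least five.
\end{cor}

\begin{proof}
For even $m$, let $c_m=\sup_n\|w_n\|_{(m)}$. Since
$w_{\DD_j}=\lim_n(w_n)_{\DD_j}$, we have $\|w_{\DD_j}\|_{(m)}\le c_m$.
Moreover $w\ge0$ and $w_{\DD_j}\to w$ almost everywhere, so Fatou's
lemma gives $\|[w]_R\|_{(m)}\le c_m$ for all $R$. By
\eqref{EQ:TFREE} the numbers $t(F,[w]_R)$ are bounded, and by Lemma
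\ref{LEM:GIRTH},
$\lim_R\limsup_n|t(F,w_n)-t(F,[w]_R)|=0$. Monotone convergence finishes
the proof.
\end{proof}

\subsection{Examples}

In all examples $\BB=\ZZ=\R$ and $\Fs=\{1\}$. Recall that a large random
graph gives a $0$--$1$ valued stepfunction that is arbitrarily close in
the cut norm to a prescribed constant in $[0,1]$.

We also need a spectral fact. If $u$ is a kernel with
$t(C_4,|u|)<\infty$, then $\|T_u\|\le t(C_4,|u|)^{1/4}$, and for $j\ge2$
the number $t(C_{2j},u)$ is the squared Hilbert--Schmidt norm of
$T_u^j$. So $T_u$ is compact, and the densities of even cycles determine
its nonzero singular values. In particular, they determine whether
$u\in L^2$.

\begin{example}[New limits]\label{EXA:NEW}
Let $w_0=1$ and $w_n=w_{n-1}+2^{-n}(4^ng_n-1)$, where $g_n$ is a
$0$--$1$ valued stepfunction. By \eqref{EQ:COUNT}, we can choose $g_n$
so close to $4^{-n}$ in the cut norm that $1/2\le4^n\int g_n\le2$ and
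$|t(F,w_n)-t(F,w_{n-1})|\le2^{-n}$ for all $F$ with at most $n$ nodes.
Then all densities converge. The kernels
$w_n=2^{-n}+\sum_{j\le n}2^jg_j$ are nonnegative, and they tend to
$w=\sum_j2^jg_j$ in $L^p$ for every $p<2$. By Proposition
\ref{PROP:LIMIT}, $t(F,w_n)\to t(F,w)$ for all $F$. But
$\int w^2\ge\sum_j4^j\int g_j=\infty$. So no kernel in $L^2$, let alone
in $\LL$, represents this limit.
\end{example}

\begin{example}[Principal values are needed]\label{EXA:PV}
Fix an integer $p\ge2$. Take disjoint intervals $I_j$ of length
$4^{-pj}$ $(j\ge1)$ and $0$--$1$ valued stepfunctions $g_j$ with
$\|3g_j-1\|_\square\le4^{-j^2}$. Let $w$ be a rescaled copy of
$4^j(3g_j-1)$ on $I_j\times I_j$ and $0$ elsewhere, and let $w_n$
consist of the first $n$ blocks. Then $w_n\to w$ in $L^p$. If $F$ is
connected, with $k$ nodes and $l\ge1$ edges, then
\[
t(F,w_n)=\sum_{j\le n}4^{j(l-pk)}\,t(F,3g_j-1),
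\]
and this converges, since $|t(F,3g_j-1)|\le2^{l+1}4^{-j^2}$ by
\eqref{EQ:COUNT}. So (i) and (ii) hold.

Now let $F$ be a complete graph with $l>pk$. Since $|3g_j-1|\ge1$, we
have $t(F,|w|)=\infty$. Truncating all edges at the same level does not
help, because
\[
t(F,[w]_{4^j})=t(F,w_{j-1})+4^{j(l-pk)}\,t(F,g_j-1)
\]
and $t(F,g_j-1)\to(-2/3)^l$.

Nor can we do better with another kernel. Suppose that all densities in
$u$ converge absolutely and equal the limiting densities. We use the
idea of subdividing edges from \cite{BCL}. The operators $T_u$ and $T_w$
have the same singular values, so $u\in L^2$. For a polynomial $P(z)$
divisible by $z^2$, let $P(u)$ denote the kernel of $P(T_u)$. Let
$x_1,\dots,x_k$ be independent uniform points. Every mixed moment of the
array $(P(u)(x_i,x_j))_{i<j}$ is a fixed linear combination of densities
in $u$ of simple graphs, obtained from multigraphs by replacing each
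edge by a path of length at least $2$. The same formula holds for $w_n$.
Since $\int w(x,y)^2\,dy\le4$ for all $x$, the kernels $P(w_n)$ are
uniformly bounded, and they converge pointwise to $P(w)$. So the arrays
of $P(u)$ and $P(w)$ have the same moments. The latter is bounded, so
they have the same distribution.

Take $P_m(z)=z-z(1-z^2/\|T_w\|^2)^m$. By the spectral theorem,
$P_m(u)\to u$ and $P_m(w)\to w$ in $L^2$. Hence the arrays
$(u(x_i,x_j))_{i<j}$ and $(w(x_i,x_j))_{i<j}$ have the same
distribution, and $t(F,|u|)=t(F,|w|)=\infty$, a contradiction.
\end{example}

The last two examples use tensor powers, as in \cite{SSTZ}. We identify
symmetric functions on the square of a finite probability space with
stepfunctions. Densities are multiplicative under tensor products. On
$\{-1,1\}^N$ with the uniform measure, let
$z_{\gamma,N}(x,y)=\prod_{i=1}^N(1+\gamma x_iy_i)$. For $|\gamma|\le1$
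this is nonnegative with integral $1$. Expanding the product gives
\begin{equation}\label{EQ:EVEN}
t\bigl(F,(z_{\gamma_e,N})_e\bigr)
=\Bigl(\sum_S\prod_{e\in S}\gamma_e\Bigr)^N,
\end{equation}
where $S$ runs through the edge sets in which all degrees are even.

\begin{example}[Short cycles and $p=1$]\label{EXA:CYCLES}
Let $c_3(F)$ and $c_4(F)$ be the numbers of triangles and $4$-cycles in
$F$. Put
\[
w_n=z_{1/n,n^3},\qquad w_n'=z_{1/n,n^4}\otimes z_{-1/n,n^4}.
\]
The first sequence is a variant of the one in \cite{SSTZ}. By
\eqref{EQ:EVEN},
\begin{align*}
t(F,w_n)&=\bigl(1+c_3(F)n^{-3}+O(n^{-4})\bigr)^{n^3}\to\exp(c_3(F)),\\
t(F,w_n')&=\bigl(1+2c_4(F)n^{-4}+O(n^{-6})\bigr)^{n^4}\to\exp(2c_4(F)).
\end{align*}
The characters of the cube are eigenfunctions of these kernels, and the
nonconstant ones have eigenvalues of absolute value at most $1/n$. So
both sequences tend to $1$ in the cut norm. Thus Corollary
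\ref{COR:SPARSE} fails for every $F$ that contains a triangle or a
$4$-cycle.

In both sequences the densities of $K_2$ and $C_6$ tend to $1$. An
operator $T$ reproducing these two values has $\int T\one=1$ and
$\tr T^6=1$, since the Schatten norms of the compressions $T^{(j)}$ tend
to that of $T$. So $T$ is the projection onto the constants, and all its
densities are $1$. Hence no graph can be added to the class in Theorem
\ref{THM:GIRTH}.

It also follows that Theorem \ref{THM:MAIN} is false for $p=1$. A limit
kernel $w$ would satisfy $\|w\|_1\le1=\int w$. So it would be
nonnegative, its densities would be ordinary integrals, and the same
argument would give $w=1$.
\end{example}

\begin{example}[Uniform integrability with signs]\label{EXA:LOG}
Let $\tau(F)=1$ if every edge of $F$ lies in a triangle, and $\tau(F)=0$
otherwise. We construct stepfunctions $w_k$ such that
\begin{equation}\label{EQ:LOG}
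\int|w_k|\log^k(3+|w_k|)\le\frac1k,\qquad
|t(F,w_k)-\tau(F)|\le\frac1k\quad\text{if }|V(F)|\le k .
\end{equation}
For real $\theta$, let
\[
v_{\theta,n}=z_{(\theta+1)/n,\,n^3}\otimes z_{(\theta-1)/n,\,n^3}
\otimes z_{-2^{1/3}\theta/n,\,n^3}.
\]
Let $r_e$ be the number of triangles of $F$ containing $e$. By
\eqref{EQ:EVEN} and the identity
\[
(a+1)(b+1)(c+1)+(a-1)(b-1)(c-1)-2abc=2(a+b+c),
\]
we have, for fixed numbers $\theta_e$,
\begin{equation}\label{EQ:THETA}
t\bigl(F,(v_{\theta_e,n})_e\bigr)=\prod_e\exp(2\theta_er_e)+O(1/n).
\end{equation}

Fix $k$. For $Q>0$, let $\alpha_0,\dots,\alpha_k$ solve the Vandermonde
system
\[
\sum_i\alpha_i=0,\qquad\sum_i\alpha_i(i+1)^r=Q^{-r}\quad(r=1,\dots,k).
\]
Choose $Q$ so large that $\sum_i|\alpha_i|\le1/2$, define $\theta_i$ by
$\exp(2\theta_i)=Q(i+1)$, and put $u_n=\sum_i\alpha_iv_{\theta_i,n}$.
From now on, implied constants depend only on $k$. For large $n$ we have
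$\|u_n\|_1\le1/2$ and $\|u_n\|_\infty\le\exp(O(n^2))$. If $F$ has at
most $k$ nodes, then by multilinearity and \eqref{EQ:THETA},
\[
t(F,u_n)=\prod_e\sum_i\alpha_i\bigl(Q(i+1)\bigr)^{r_e}+O(1/n)
=\tau(F)+O(1/n).
\]
Let $w$ be the $j$-th tensor power of $u_{j^2}$. Then
$\|w\|_1\le2^{-j}$, $\|w\|_\infty\le\exp(O(j^5))$, and
$t(F,w)=(\tau(F)+O(j^{-2}))^j=\tau(F)+O(1/j)$. For $j$ large enough,
$w_k=w$ satisfies \eqref{EQ:LOG}.

The sequence $(w_k)$ satisfies (ii) and tends to $0$ in $L\log^aL$ for
every $a$. A limit satisfying \eqref{EQ:NORMS} would be $0$, whereas
$\tau(K_3)=1$. So (i) cannot be weakened to a bound in these spaces, and
nonnegativity cannot be omitted from Theorem \ref{THM:POS}. Since
$\tau(C_4)=0$, no kernel of any norm represents $\tau$ by absolutely
convergent integrals either.
\end{example}

\section{Convergence of multigraphs}

Let $G$ be a multigraph, and let $w_G$ be the stepfunction of its edge
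multiplicities. Write a loopless test multigraph as $\Fb=(F,f)$, where
$F$ is simple and $f(e)\ge1$ is the multiplicity of $e$. The
node-and-edge homomorphism density of \cite{KLS} is
$t(\Fb,G)=t(F,(w_G^{f(e)})_e)$. The limit theorem for multigraphs in
\cite{KLS} needs all moments of the edge multiplicities to be bounded.
We can restrict the multiplicities in the test graphs, and then only the
corresponding moments play a role.

\begin{thm}\label{THM:MULTI}
Let $1\le D\le\infty$, and let $G_n$ be multigraphs such that
$t(\Fb,G_n)$ converges for every $\Fb$ with edge multiplicities at most
$D$. If $D$ is finite, assume that the functions $w_{G_n}^D$ are
uniformly integrable. Then there are nonnegative kernels
$\mu_0,\mu_1,\dots$ with $\sum_m\mu_m=1$ almost everywhere such that,
for all these $\Fb$,
\[
t(\Fb,G_n)\to\int\prod_{ij\in E(F)}
\Bigl(\sum_{m=0}^\infty m^{f(ij)}\mu_m(x_i,x_j)\Bigr)dx .
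\]
\end{thm}

\begin{proof}
Put $w_n=w_{G_n}$. The functions $w_n^d$ are uniformly integrable for
every positive integer $d\le D$. For $D=\infty$ this holds because
$\int w_n^{d+1}$ is the density of $d+1$ parallel edges.

By Lemma \ref{LEM:COMPACT}, we may assume that $\one(w_n=m)$ converges
in the cut norm to a kernel $\mu_m\ge0$ for every $m$. Then
$\sum_m\mu_m\le1$, and equality holds by Markov's inequality, since
$\|w_n\|_1$ is bounded. For fixed $R$ and $d$, the uniformly bounded
kernels $([w_n]_R)^d$ converge in the cut norm to
$\sum_{m\le R}m^d\mu_m$. By Lemma \ref{LEM:POS}, the density of $F$
decorated by the kernels $([w_n]_R)^{f(e)}$ tends to $t(\Fb,G_n)$ as
$R\to\infty$, uniformly in $n$. We conclude by \eqref{EQ:COUNT} and
monotone convergence, as in the proof of Theorem \ref{THM:POS}.
\end{proof}

Limit objects of this form go back to Kolossv\'ary and R\'ath
\cite{KoRath}, and the case $D=\infty$ can also be obtained by combining
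their results with \cite[Section 4]{KLS}. What is new is the case of
finite $D$. For $D=1$, it says that multigraphs with uniformly
integrable edge multiplicities have a limit whenever the densities of
all simple graphs converge.

\section{Concluding remarks}

\begin{ass}
If $\Fs$ is countable and generating, then in the first assertion of
Theorem \ref{THM:MAIN} condition (i) can be weakened further. It is
enough that $\|W_n\|_1$ be bounded, and that for each $f\in\Fs$ the
sequence $\langle f,W_n\rangle$ be bounded in $L^{p(f)}$ for some
$p(f)>1$. Lemma \ref{LEM:ZZ} needs no more, each $\langle f,W\rangle$
lies in $L^{p(f)}$ by weak compactness, and a test graph uses only
finitely many decorations.
\end{ass}

\begin{ass}
The principal values do not depend on our choice of truncation. In the
proof of Proposition \ref{PROP:LIMIT}, the kernels $[w_e]_R$ may be
replaced by any bounded kernels that tend to $w_e$ in the cut norm and
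remain bounded in $L^p$, for example by the stepfunctions
$(w_e)_{\DD_j}$. The iterated limit is the same.
\end{ass}

\begin{ass}
Two questions remain open for signed kernels. We do not know whether
every kernel in $L^p$ whose principal value densities all exist is the
limit of a sequence satisfying (i) and (ii). Nor do we know exactly
which Orlicz norms can replace the $L^p$ norm in (i); by Theorem
\ref{THM:MAIN} and Example \ref{EXA:LOG}, the boundary lies between the
spaces $L\log^aL$ and the spaces $L^{1+\eps}$.
\end{ass}

\end{document}
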